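# Dark Solitons from Breathers across the Focusing-to-Defocusing Transition: From a Single Pair to an Efimov Tower

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze breathers that cross from a focusing into a defocusing medium, retaining the full nonlinearity beyond the transition. Recent water wave experiments were interpreted as linear diffraction. We prove that the nonlinear spectrum of the Peregrine breather always contains dark solitons. After an abrupt transition with nonlinearity ratio $\nu^2$, there are exactly two if $\nu^2\le 1/8$ and infinitely many otherwise, at every stage of the breather's evolution. Their amplitudes asymptotically form two geometric sequences, which we obtain in closed form. The threshold and the geometric ratio persist for arbitrary bathymetry and damping, and the reported experiments lie well above the threshold. The same threshold governs the soliton content of the Akhmediev breather. For both breathers, the conserved high-frequency amplitudes exceed their linear values by the factor $\sinh(\pi\nu)/(\pi\nu)$.

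## Introduction

A rapid change of medium redistributes a nonlinear wave between solitons and radiation. For the defocusing nonlinear Schrödinger equation (NLSE), the outcome is encoded in the Zakharov–Shabat (ZS) problem, whose discrete eigenvalues are the dark solitons [1]. Exact soliton counts are known for a quenched gray soliton [2] and for rectangular and hyperbolic-tangent dips [3]. Periodic waves have been treated semiclassically [4], and comparison bounds are available for general profiles [5].

Less is known when the incident wave comes from a focusing medium, as do the Akhmediev breather (AB) [6] and the Peregrine breather (PB) [7]. Simulations with a sheared current indicated that a PB can turn into gray solitons [8]. Armaroli et al. [9] recently sent both breathers into shallow water. They observed the onset of a Talbot carpet for the AB, and two diverging dips with oscillating tails for the PB. Their theory replaces the slope by a step and discards the nonlinearity beyond it. They left open whether the dips are gray solitons.

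Here, we determine the soliton content without linearizing. Our main result is that a PB carries either exactly two or infinitely many dark solitons across a step, with an explicit law for their amplitudes. We then show that the threshold for infinitely many solitons holds for any slope and damping.

The geometric spectrum of an inverse-square attraction is classical [10] and underlies the Efimov effect [11]. Critical couplings are also known for Dirac operators [12]. The new ingredients are an exact reduction of the ZS problem at the edge of its continuous spectrum, valid for both breathers, and the invariance of the PB intensity tail in a variable medium. Our high-frequency analysis adapts the complex-singularity method for non-adiabatic transitions [13,14].

## Results

We use the moving frame and the dimensionless units of Ref. [9]:
$$
i\psi_x=\tfrac12\beta(x)\psi_{tt}+\gamma(x)|\psi|^2\psi-iD(x)\psi. \tag{1}
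$$
The coefficients are real, bounded and piecewise continuous, with $\beta>0$. The term $D$ accounts for damping and shoaling. Where the breather is launched, $\beta=\gamma=1$ and the background amplitude is one.

Let $B(x)$ be the background, that is, the corresponding $t$-independent solution, and put $\Psi=\psi/B$. Wherever $\gamma<0$, we define
$$
\nu^2=\frac{|\gamma||B|^2}{\beta},\qquad q=\nu\Psi,\qquad \mu=\sqrt{2\nu^2-\tfrac14}\quad(\text{if }\nu^2>\tfrac18).
$$
The ZS problem is
$$
v_t=(-i\lambda\sigma_3+Q)v,\qquad Q=\begin{pmatrix}0&\bar q\\ q&0\end{pmatrix}, \tag{2}
$$
where $\sigma_j$ are the Pauli matrices. Its spectrum is conserved in a uniform lossless section [1].

As usual, we identify each eigenvalue $\lambda\in(-\nu,\nu)$ with a dark soliton. Its amplitude is $\eta=\sqrt{\nu^2-\lambda^2}$, its relative intensity depth is $\eta^2/\nu^2$, and it drifts at the rate $|dt/dx|=\beta|\lambda|$.

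Both breathers have the form $\Psi=1-Cf(t)$. At a signed distance $s$ from the apex,
$$
\begin{aligned}
\text{AB:}\quad& f=\frac1{1-m\cos\omega_0t},&& C=\tfrac12\omega_0^2-i\mathfrak b\tanh\mathfrak bs,&& m=\frac{\sqrt{2\mathfrak a}}{\cosh\mathfrak bs},\\
\text{PB:}\quad& f=\frac1{t^2+\ell^2},&& C=1-2is,&&\ell=\tfrac12|C|.
\end{aligned} \tag{3}
$$
Here $0<\mathfrak a<1/2$, $\omega_0=2\sqrt{1-2\mathfrak a}$ and $\mathfrak b=\omega_0\sqrt{2\mathfrak a}$. For the AB, $|C|=\omega_0\sqrt{1-m^2}$. We call the transition *abrupt* if the profile entering the defocusing medium is given by Eq. (3).

For the AB, the eigenvalues broaden into bands. Let $\mathcal N$ be the number of states per period in $(-\nu,\nu)$, so that each complete band counts as one soliton per period.

**Result 1 (AB).** *After an abrupt transition with $\nu^2\le1/8$, one has $\mathcal N\le2$ for all $\mathfrak a$ and $s$. If $\nu^2>1/8$, then*
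$$
\mathcal N=\frac{2\mu}{\pi}\ln\frac1{1-m}+O(1)\qquad(m\to1). \tag{4}
$$

For the PB, the eigenvalues form pairs $\pm\lambda_j$, with $0<\lambda_1<\lambda_2<\cdots$ and amplitudes $\eta_j$. The following is our main result.

**Result 2 (PB).** *Consider an abrupt transition at any stage $s$.*

*(i) If $0<\nu^2\le1/8$, there are exactly two dark solitons. As $\nu\to0$, their amplitude is $\eta_1=\pi\nu^2/\ell+O(\nu^3)$.*

*(ii) If $\nu^2>1/8$, there are infinitely many. As $j\to\infty$,*
$$
\eta_j=\frac2\ell\exp\!\left[\frac{\Delta(d_j)-\lfloor j/2\rfloor\pi}{\mu}\right]\left[1+O(\eta_j^{2/3})\right], \tag{5}
$$
*where $d_j=3/4$ for odd $j$, $d_j=1/4$ for even $j$, and*
$$
\Delta(d)=\operatorname{Im}\left[2\ln\Gamma(1+i\mu)-\ln\Gamma\!\left(d+\tfrac{i\mu}2+i\nu\right)-\ln\Gamma\!\left(d+\tfrac{i\mu}2-i\nu\right)\right]-\arctan2\mu .
$$
*Here $\ln\Gamma$ is the branch analytic in the right half-plane and real on the positive axis.*

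Thus no abrupt transition produces a finite number other than two. The stage of the breather enters the asymptotic law only through the overall scale $\ell$. Unlike the count for a quenched gray soliton, which grows in finite steps [2], this count has a single jump.

The threshold does not depend on the step approximation.

**Result 3 (arbitrary bathymetry and damping).** *Let $\psi$ solve Eq. (1) from a PB profile, with $\Psi-1$ continuous in $x$ with values in $H^1(\mathbb R)$. At every position where $\gamma<0$, there are at least two dark solitons. Their number is finite if the local value of $\nu^2$ is at most $1/8$. Otherwise it is infinite, and*
$$
\eta_{j+2}/\eta_j\to e^{-\pi/\mu}. \tag{6}
$$
*If the medium is uniform, defocusing and lossless beyond some position, then at all later distances*
$$
\sup_t|\Psi(t,x)-1|\ \ge\ 1-\lambda_1/\nu\ >0. \tag{7}
$$

Linear diffraction predicts that the left side of Eq. (7) decays like $x^{-1/2}$. In a lossless medium it therefore fails at long distances, however weak the nonlinearity.

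We next turn to the high-frequency spectra. The conserved counterparts of the Fourier amplitudes are the length $\Lambda_n$ of the gap near $\lambda=n\omega_0/2$ for the AB, and the modulus of the off-diagonal scattering coefficient $b(\lambda)$ for the PB. To first order in $\nu$, they equal $2\nu\omega_0\rho^n$ and $2\pi\nu e^{-2\ell\lambda}$, where $\rho=(1-\sqrt{1-m^2})/m$. Up to normalization, these are the Fourier amplitudes propagated in Ref. [9].

**Result 4 (spectra).** *After an abrupt transition with any $\nu>0$, as $n\to\infty$ and $\lambda\to\infty$ respectively,*
$$
\frac{\Lambda_n}{2\nu\omega_0\rho^n}\to\frac{\sinh\pi\nu}{\pi\nu},\qquad
\frac{|b(\lambda)|}{2\pi\nu e^{-2\ell\lambda}}\to\frac{\sinh\pi\nu}{\pi\nu}. \tag{8}
$$

We can now locate the experiments of Ref. [9] by substituting their dimensionless depths $\kappa$ into the NLSE coefficients given there. The table lists the ratio $\mathcal G$ of the nonlinear to the dispersive coefficient in units of $\omega^6/(16g^2)$, with $\omega$ the carrier angular frequency and $g$ gravity. Without damping or shoaling, $\nu^2=|\mathcal G_2|/\mathcal G_1$.

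| Breather | $\kappa_1$ | $\kappa_2$ | $\mathcal G_1$ | $\mathcal G_2$ | $\nu^2$ |
|---|---|---|---|---|---|
| AB | 4.80 | 1.02 | 6.12 | −15.7 | 2.6 |
| PB | 3.62 | 1.05 | 5.11 | −12.4 | 2.4 |

Both values are about twenty times the threshold. For the PB, the reported damping rate $3.6\times10^{-3}\,\mathrm m^{-1}$ and shoaling coefficient $0.92$ still leave $\nu^2\approx0.5$ after 200 m. Within Eq. (1), the whole shallow section of the flume is therefore in the regime of infinitely many solitons.

## Discussion

The PB always carries a symmetric pair of dark solitons into the defocusing medium. This supports the gray-soliton interpretation of the two dips suggested in Refs. [8,9]. Above the threshold, its algebraic tails add an infinite sequence of shallower solitons, whose intensity depths decrease asymptotically by the factor $e^{2\pi/\mu}$ from $j$ to $j+2$. Only the first few can be resolved in a finite record. They could be sought by applying a direct scattering transform [3] to the measured envelopes.

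Apart from Eq. (7), our statements concern the nonlinear spectrum. We have not proved pointwise convergence of the envelope to a soliton train, and the resolution theorem of Ref. [15] requires faster decay than the PB has. The results are compatible with a diffraction-like appearance over the distances accessible in a flume.

## Methods

### Nonlinear Wave Theory in Variable Water Depth

We first show that, under the hypotheses of Result 3, $\Psi$ is smooth and even in $t$ and satisfies
$$
\Psi=1+\frac{c(x)}{t^2}+O(|t|^{-3}),\quad \operatorname{Re}c=-1,\quad \Psi_t,\Psi_{tt}=O(|t|^{-3}),\quad\int(|\Psi|^2-1)\,dt=0. \tag{9}
$$

With $\tilde\gamma=\gamma|B|^2$, the function $u=\Psi-1$ obeys
$$
iu_x=\tfrac12\beta u_{tt}+\tilde\gamma\,[2\operatorname{Re}u+N(u)],\qquad N(u)=|u|^2+2u\operatorname{Re}u+|u|^2u.
$$
Since $u$ is bounded, the usual energy estimates give uniqueness and keep every $H^k$ norm finite. Uniqueness implies evenness.

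Let $c$ solve $ic_x=2\tilde\gamma\operatorname{Re}c$ with initial value $-C$. Then $\operatorname{Re}c=-1$ for all $x$. Write $u=cf_1+w$ with $f_1=(1+t^2)^{-1}$. The remainder satisfies
$$
iw_x=\tfrac12\beta w_{tt}+A_1w+A_2\bar w+\tfrac12\beta cf_1''+\tilde\gamma N(cf_1),
$$
where $A_1$, $A_2$ and their $t$-derivatives are bounded. The last two terms and the initial value of $w$ are $O(t^{-4})$, as are all their $t$-derivatives.

Take the bounded weight $W=[(1+t^2)/(1+\epsilon^2t^2)]^{1/2}$ with $0<\epsilon<1$, for which $|W'|\le1$. Integration by parts gives, for $n=1,2,3$ and uniformly in $\epsilon$,
$$
\frac d{dx}\|W^n\partial_t^kw\|_2\le\text{const}\,\Big(1+\|W^{n-1}\partial_t^{k+1}w\|_2+\sum_{j\le k}\|W^n\partial_t^jw\|_2\Big).
$$
Gronwall's inequality, induction on $n$ and the limit $\epsilon\to0$ give $t^3\partial_t^kw\in L^2$ for all $k$. Sobolev embedding then yields the pointwise bounds in Eq. (9).

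Finally, $\partial_x|\Psi|^2=\beta\,\partial_t\operatorname{Im}(\bar\Psi\Psi_t)$, so the integral in Eq. (9) is conserved. It vanishes initially because $|\Psi|^2-1=\partial_t^2\ln(t^2+\ell^2)$ for the PB.

### Zakharov–Shabat Framework

Write $q=p+ir$. The substitution $v_1=\bar v_2=e^{-i\pi/4}(y_1+iy_2)$ puts Eq. (2) in the real self-adjoint form
$$
Hy=\lambda y,\qquad H=\begin{pmatrix}p&-\partial_t-r\\ \partial_t-r&-p\end{pmatrix}. \tag{10}
$$
We use oscillation theory for Dirac systems [16]. The Prüfer angle, defined by $y=|y|(\cos\theta,-\sin\theta)$, obeys
$$
\theta'=\lambda-p\cos2\theta-r\sin2\theta. \tag{11}
$$
Since $q$ is even, Eq. (11) has two symmetries:

- The map $\theta(t)\mapsto\theta(-t)+\pi/2$ changes $\lambda$ into $-\lambda$.
- The map $\theta(t)\mapsto-\theta(-t)$ changes $q$ into $\bar q$.

For a profile satisfying Eq. (9), put $\lambda=\nu\cos2\alpha$ with $0<\alpha\le\pi/4$. Let $\theta_\pm$ be the angles of the solutions decaying at $\pm\infty$, normalized by $\theta_\pm(\pm\infty)=\pm\alpha$. The function $\Theta(\lambda)=\theta_-(0)-\theta_+(0)$ is continuous and strictly increasing, and the eigenvalues are the points where $\Theta\in\pi\mathbb Z$. The first symmetry gives $\Theta(0)=-\pi/2$. Hence zero is not an eigenvalue, and
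$$
\Theta(\lambda_j)=(j-1)\pi. \tag{12}
$$

The key reduction occurs at the spectral edge $\lambda=\nu$. Take a profile of Eq. (3), with $C=C_1+iC_2$, and set $Y=y_2$ and $X=C_1y_1-C_2y_2$. Equation (10) becomes
$$
Y'=-\nu fX,\qquad X'=\nu\,(2C_1-|C|^2f)\,Y. \tag{13}
$$
Introduce $\vartheta=|C|\int_0^tf$. For the AB, this is the true anomaly of a Kepler ellipse: it advances by $2\pi$ per period, and $(1-m\cos\omega_0t)(1+m\cos\vartheta)=1-m^2$. For the PB, $t=\ell\tan(\vartheta/2)$. In both cases,
$$
Y_{\vartheta\vartheta}+\nu^2\left(\frac1{1+m\cos\vartheta}-1\right)Y=0, \tag{14}
$$
where $m=1$ and $|\vartheta|<\pi$ for the PB. In the PB case, the stage $s$ has dropped out.

If $\nu^2\le1/8$, the coefficient of $Y$ in Eq. (14) is smaller than $\frac1{16}[\sec^2(\vartheta/2)+1]$. The equation with this larger coefficient has the positive solution $\cos^{1/2}(\vartheta/2)$. Sturm comparison therefore gives
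$$
\nu^2\le\tfrac18\ \Longrightarrow\ \text{every real }Y\not\equiv0\text{ has at most one zero in }(-\pi,\pi). \tag{15}
$$

### Soliton Content of the Akhmediev Breather

Let $T=2\pi/\omega_0$, and let $\varrho(\lambda)=\lim_{t\to\infty}\theta/t$ be the rotation number. By the first symmetry,
$$
\mathcal N=\frac T\pi[\varrho(\nu)-\varrho(-\nu)]=\frac{2T}\pi\varrho(\nu).
$$
At $\lambda=\nu$, every zero of $Y$ has $\theta'=\nu C_1f>0$. Thus $\mathcal N$ is twice the mean number of zeros of $Y$ per period. For $\nu^2\le1/8$, we apply Eq. (15) in each period to a solution that does not vanish at odd multiples of $\pi$. This gives $\mathcal N\le2$.

For $\nu^2>1/8$, put $\vartheta=\pi+\xi$ and $\epsilon^2=1-m$, and let $U$ be the coefficient of $Y$ in Eq. (14). On $|\xi|\le\epsilon$ we have $U\le\nu^2/\epsilon^2$, so this interval contains $O(1)$ zeros. On $\epsilon\le|\xi|\le\pi$,
$$
\xi^2U=2\nu^2+O(\xi^2+\epsilon^2/\xi^2).
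$$
As a function of $\ln|\xi|$, the quantity $|\xi|^{-1/2}Y$ is therefore an oscillator of squared frequency $\mu^2$, up to a perturbation whose absolute integral is bounded uniformly in $\epsilon$. Its phase advances by $\mu\ln(1/\epsilon)+O(1)$ on each side of $\xi=0$. This proves Eq. (4) and Result 1.

### Soliton Content of the Peregrine Breather

Unless an abrupt transition is specified, we use only evenness and Eq. (9).

**Existence of a pair.** For $y=(u,0)$ with $u$ real,
$$
\|Hy\|^2-\nu^2\|y\|^2=\int(u'^2+Vu^2)\,dt,\qquad V=|q|^2-\nu^2+r'.
$$
By Eq. (9), $\int V=0$ and $V\sim-2\nu^2/t^2$, so $V\not\equiv0$. Such a potential binds [17]. Indeed, choose a smooth compactly supported $u_1$ with $\int Vu_1<0$, and let $u$ be $\epsilon u_1$ plus a dilated cutoff of the constant one. As the cutoff widens, the form tends to $2\epsilon\int Vu_1+O(\epsilon^2)$, which is negative for small $\epsilon>0$.

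Thus $H$ has spectrum in $(-\nu,\nu)$. This spectrum is discrete, so the pair $\pm\lambda_1$ exists.

The operator $H_0$ with $q\equiv\nu$ has no spectrum in $(-\nu,\nu)$. Consequently,
$$
\nu-\lambda_1\le\|H-H_0\|=\nu\sup_t|\Psi-1|.
$$
Conservation of $\lambda_1$ gives Eq. (7).

**The tail equation.** Choose $t_0$ so that $P=\lambda+p\ge\nu/2$ for $|t|\ge t_0$ and $0\le\lambda\le\nu$. There, $y_2=(y_1'-ry_1)/P$, and $h=y_1\sqrt{(\lambda+\nu)/P}$ satisfies
$$
h''=\left[|q|^2-\lambda^2+P(r/P)'+P^{1/2}(P^{-1/2})''\right]h=\left[\eta^2-\frac{2\nu^2}{t^2}+E\right]h, \tag{16}
$$
with $E=O(|t|^{-3})$ uniformly in $\lambda$. Since $P>0$, the angle $\theta$ crosses $\pi/2+\pi\mathbb Z$ upward at each zero of $h$.

**Below and at the threshold.** Let $\nu^2\le1/8$. For large $|t|$, the coefficient in Eq. (16) exceeds $-1/(4t^2)-1/(4t^2\ln^2|t|)$. The equation with the latter coefficient has the positive solution $(|t|\ln|t|)^{1/2}$. Hence $h$ has at most one zero on each side of a fixed bounded interval. Since $\theta'$ is bounded, $\Theta$ is bounded above, and there are finitely many eigenvalues.

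For an abrupt transition, Eq. (15) shows that the even solution $Y$ has no zero. Its angle $\theta_*$ can therefore be taken in $(0,\pi)$ for all $t$. For $\lambda<\nu$, we have $\theta_-<\theta_*$ near $-\infty$, and comparison in Eq. (11) preserves this inequality. At an eigenvalue, it gives
$$
\alpha+(j-1)\pi=\theta_-(+\infty)\le\pi,
$$
so $j=1$. There are exactly two solitons.

To find their amplitude as $\nu\to0$, let $\pi/(3\ell)\le\alpha/\nu\le\pi/\ell$. The function $\phi=\theta_-+\alpha$ satisfies
$$
\phi'=2\nu\sin\phi\,\sin(\phi-2\alpha)+\nu f\,(\cos2\theta_--2s\sin2\theta_-),\qquad\phi(-\infty)=0.
$$
The right side is positive for small $\phi\le0$, so $\phi>0$. Its first term is negative for $0<\phi<2\alpha$. Hence, for $t\le0$,
$$
\phi\le[1+O(\nu)]\,\nu\int_{-\infty}^tf<2\alpha.
$$
In particular, $\phi(-1/\nu)=O(\nu^2)$. On $[-1/\nu,0]$ the first term is $O(\nu^3)$, so $\phi(0)=\pi\nu/(2\ell)+O(\nu^2)$.

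The same estimate for $\bar q$ gives $\Theta=\pi\nu/\ell-2\alpha+O(\nu^2)$. Since $\Theta(\lambda_1)=0$ and $\eta=\nu\sin2\alpha$, Result 2(i) follows.

**Above the threshold.** We match the decaying solution to a solution at the spectral edge. Put
$$
\varphi_\mu=\operatorname{Im}\ln\Gamma(1+i\mu),\qquad\delta_\eta=\mu\ln(\eta/2)-\varphi_\mu,\qquad A=\sqrt{\mu\sinh(\pi\mu)/\pi}.
$$
For $E=0$, Eq. (16) has the solutions $h_0=A\sqrt t\,K_{i\mu}(\eta t)$ and $h_1=A^{-1}\sqrt t\,\operatorname{Re}I_{i\mu}(\eta t)$, with unit Wronskian. The Bessel series [18] gives
$$
AK_{i\mu}(z)=-\operatorname{Im}\left[e^{i\mu\ln(z/2)-i\varphi_\mu}\,{}_0F_1(;1+i\mu;z^2/4)\right]. \tag{17}
$$
Uniformly in $\eta$, we have $h_0=O(\sqrt t\,e^{-\eta t})$ and $h_1=O(\sqrt t\,e^{\eta t})$. Both derivatives are $O(t^{-1/2})$ for $t\le1/\eta$. Iteration of
$$
h(t)=h_0(t)+\int_t^\infty[h_0(t)h_1(t')-h_1(t)h_0(t')]\,E(t')h(t')\,dt'
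$$
converges because $\int_t^\infty t'|E|\,dt'=O(1/t)$. For $t_0\le t\le1/\eta$, it gives $h-h_0=O(t^{-1/2})$ and $h'-h_0'=O(t^{-3/2})$. With $\zeta=\mu\ln t+\delta_\eta$, the decaying solution therefore satisfies
$$
(t^{-1/2}y_1,\,-t^{1/2}y_2)=\left(-\sin\zeta,\ \tfrac1{\sqrt2}\sin(\zeta+\arctan2\mu)\right)+O(t^{-1}+\eta^2t^2). \tag{18}
$$
Let $F(\zeta)$ be the continuous polar angle of the leading vector, with $F(0)=\pi/2$. It is increasing, with $F(\zeta+\pi)=F(\zeta)+\pi$ and $F(-\arctan2\mu)=0$.

At $\lambda=\nu$, the same iteration based on $t^{1/2\pm i\mu}$ gives a complex solution $\mathbf Z$ of Eq. (10) with
$$
\mathbf Z_1=t^{1/2+i\mu}[1+O(1/t)],\qquad\mathbf Z_2=\frac{1/2+i\mu}{2\nu}\,t^{-1/2+i\mu}[1+O(1/t)].
$$
Let $\theta^\delta(t)$ be the Prüfer angle of $-\operatorname{Im}(e^{i\delta}\mathbf Z)$. The rescaling in Eq. (18) preserves quadrants, and we fix the branch so that the rescaled angle is $F(\mu\ln t+\delta)+O(1/t)$. The function $\Phi_q(\delta)=\theta^\delta(0)$ is smooth, has positive derivative, and satisfies $\Phi_q(\delta+\pi)=\Phi_q(\delta)+\pi$.

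Write the decaying solution as $y=-\operatorname{Im}[w(t)\mathbf Z]$, and set $L=\eta^{-2/3}$. Equation (18) gives $w(L)=e^{i\delta_\eta}+O(\eta^{2/3})$. Since $\nu-\lambda=O(\eta^2)$, variation of constants gives $|w'|=O(\eta^2(1+t))\,|w|$. The estimate for $w(L)$ thus holds throughout $[0,L]$, and
$$
\theta_+(t)=\theta^{\delta(t)}(t)+k\pi,\qquad\delta(t)=\delta_\eta+O(\eta^{2/3}).
$$
By continuity, the integer $k$ is independent of $t$ and of small $\eta$.

To see that $k=0$, choose a small $\eta$ such that $\zeta=-(n+\frac12)\pi$ at $t=L$.

1. The function $K_{i\mu}$ has exactly $n$ zeros beyond $z=\eta L$. Indeed, raise the order from zero to $i\mu$ at this fixed small $z$. Initially there are no zeros. One enters whenever the phase in Eq. (17), which decreases from zero, passes a negative multiple of $\pi$.
2. The function $h$ also has $n$ zeros beyond $L$. When $E$ is switched on continuously, the zeros remain simple and cannot cross $L$, by Eq. (18). None can escape to or arrive from infinity, where the coefficient in Eq. (16) is positive.
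3. Since $\theta_+(\infty)=\alpha$, it follows that $|\theta_+(L)+n\pi|<\pi/2$. The angle $F(-(n+\frac12)\pi)$ lies in the same interval, so $k=0$.

The second symmetry treats the left half-line. We obtain
$$
\Theta(\lambda)=-\Phi_q(\delta_\eta)-\Phi_{\bar q}(\delta_\eta)+O(\eta^{2/3}).
$$
Thus $\Theta\to\infty$ as $\eta\to0$, and there are infinitely many eigenvalues. By Eq. (12),
$$
\delta_{\eta_j}=\delta_j+O(\eta_j^{2/3}),\qquad\text{where}\quad\Phi_q(\delta_j)+\Phi_{\bar q}(\delta_j)=-(j-1)\pi. \tag{19}
$$
Since $\delta_{j+2}=\delta_j-\pi$, Eq. (6) follows. This completes Result 3.

**The constants for an abrupt transition.** With $\chi=\arctan(t/\ell)$, Eq. (14) is the Pöschl–Teller equation
$$
Y_{\chi\chi}+\left[(\mu^2+\tfrac14)\sec^2\chi-4\nu^2\right]Y=0.
$$
For $t\ge0$, its solution asymptotic to $(t/\ell)^{-1/2+i\mu}$ is
$$
Z=(\cos\chi)^{1/2-i\mu}\,{}_2F_1(a_+,a_-;1-i\mu;\cos^2\chi),\qquad a_\pm=\tfrac14-\tfrac{i\mu}2\pm i\nu.
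$$
Gauss's connection formula [18] gives
$$
Z(0)=\frac{\sqrt\pi\,\Gamma(1-i\mu)}{\Gamma(a_++\frac12)\Gamma(a_-+\frac12)},\qquad
-Z_\chi(0)=\frac{2\sqrt\pi\,\Gamma(1-i\mu)}{\Gamma(a_+)\Gamma(a_-)}. \tag{20}
$$
Since $\operatorname{Im}(\bar ZZ_\chi)=\mu>0$, we can fix the arguments by requiring that $\arg Z-\mu\ln(t/\ell)\to0$ at infinity and that $0<\arg Z(0)-\arg[-Z_\chi(0)]<\pi$.

These are the arguments obtained from Eq. (20) with the analytic branch of $\ln\Gamma$. To check this, regard $\mu$ as independent of $\nu$ and decrease it to zero. The functions $Z$ and $Z_\chi(0)$ never vanish along the way, and at $\mu=0$ both $Z$ and $-Z_\chi(0)$ are positive.

For both $q$ and $\bar q$, the solution with angle $\theta^\delta$ has $Y$ proportional to $-\operatorname{Im}(e^{i\tilde\delta}Z)$, where
$$
\tilde\delta=\delta+\mu\ln\ell+\arctan2\mu.
$$
By the normalizations at infinity and continuity, $\theta^\delta=-n\pi$ exactly when $\tilde\delta+\arg Z=-n\pi$. So $\Phi_q$ and $\Phi_{\bar q}$ pass through each multiple of $\pi$ together.

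Between these values, Eq. (13) gives $\cot\theta^\delta=Y'/(\nu fY)\mp C_2$ for $q$ and $\bar q$ respectively. The sum of the two angles is then a multiple of $\pi$ exactly when $Y'(0)=0$. Hence the root $\delta_j$ in Eq. (19) is determined by
$$
\tilde\delta+\arg Z(0)=-n\pi\quad(j=2n+1),\qquad\tilde\delta+\arg[-Z_\chi(0)]=-n\pi\quad(j=2n).
$$
Inserting Eq. (20) and the definition of $\delta_\eta$ gives Eq. (5). This completes Result 2.

### Nonlinear Spectra at High Frequency

We continue both entries of $Q$ meromorphically from the real axis. The nearest pole above the axis is $t=i\ell$, where for the AB we define $\ell$ by $e^{-\omega_0\ell}=\rho$. For both breathers, $f$ has residue $-i/|C|$ there. After a constant diagonal unitary transformation, $Q$ therefore has residue $i\nu\sigma_1$.

**The local problem.** In the variable $z=\lambda(t-i\ell)$, Eq. (2) tends as $\lambda\to\infty$ to
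$$
v_z=(-i\sigma_3+i\nu\sigma_1/z)\,v.
$$
Let $V_\pm\sim e^{-i\sigma_3z}$ as $\operatorname{Re}z\to\pm\infty$, and write $V_-=V_+S$, continuing below the pole. The solution that decays in the lower half-plane is the first column of both $V_\pm$. Since $\det S=1$, the matrix $S$ is upper triangular with unit diagonal.

The map $v(z)\mapsto\sigma_1v(e^{i\pi}z)$ preserves solutions and has matrix $S\sigma_1$ in the basis $V_+$. On the Frobenius solutions $z^{\pm i\nu}[(1,\pm1)^{\mathsf T}+O(z)]$, its eigenvalues are $\pm e^{\mp\pi\nu}$. Taking the trace gives
$$
S_{12}=-2\sinh\pi\nu.
$$

**Passage to the limit.** We work on the line $\operatorname{Im}z=-1$. For the AB, we take one period $|\operatorname{Re}t|\le T/2$, and the coupling is $R=Q/\lambda$.

For the PB, we first diagonalize the background by a constant matrix $I+O(1/\lambda)$ and replace $\lambda$ in $z$ by $k=\sqrt{\lambda^2-\nu^2}$. The coupling is then $R=[Q-Q(\infty)]/k$, up to a term whose $L^1(dz)$ norm is $O(\lambda^{-1}\ln\lambda)$.

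In both cases, $R\to i\nu\sigma_1/z$ locally uniformly, while $R=O(|z|^{-1})$ and $R_z=O(|z|^{-2})$ uniformly in $\lambda$. The substitution $v=[I+\sigma_3R/(2i)]\tilde v$ reduces the coupling to $O(|z|^{-2})$. The regions $|z|>z_0$ therefore contribute only $O(1/z_0)$. Letting $\lambda\to\infty$ and then $z_0\to\infty$ shows that the connection matrix along the line is $S+o(1)$.

For the PB, the Jost solutions extend analytically to $|\operatorname{Im}t|<\ell$ with the same asymptotics. Returning from $z$ to $t$ gives $|b|=[\,|S_{12}|+o(1)]\,e^{-2k\ell}$. This is the second limit in Eq. (8).

**The gaps of the AB.** Consider the segment $\operatorname{Re}t=-T/2$, $|\operatorname{Im}t|\le\ell$, on which $Q$ is regular. Define a fundamental matrix $V$ by prescribing its first column as $e^{-i\lambda t}(1,0)^{\mathsf T}$ at the lower end and its second as $e^{i\lambda t}(0,1)^{\mathsf T}$ at the upper end. Each column is integrated in its direction of growth, so $V=[I+O(1/\lambda)]e^{-i\lambda\sigma_3t}$ on the whole segment.

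For real $\lambda$, conjugation symmetry gives
$$
V(t+T)=V(t)M,\qquad M=\begin{pmatrix}a&b\\ \bar b&\bar a\end{pmatrix},\qquad|a|^2-|b|^2=1.
$$
Evaluating $M$ along $\operatorname{Im}z=-1$ yields
$$
M=e^{-i\lambda T\sigma_3}\,e^{-\lambda\ell\sigma_3}\,[S+o(1)]\,e^{\lambda\ell\sigma_3},
$$
so $|b|\sim2\sinh(\pi\nu)e^{-2\lambda\ell}$. Evaluating $M$ along the real axis yields $a=e^{-i\lambda T}+O(1/\lambda)$ for $|\operatorname{Im}\lambda|\le1$. By Cauchy's estimate, this relation can be differentiated for real $\lambda$.

The gaps are the sets where $|\operatorname{Re}a|>1$, or equivalently $|\operatorname{Im}a|<|b|$. They lie at $\lambda=n\omega_0/2+O(1/n)$ and have lengths
$$
\Lambda_n\sim\frac{2|b|}T\sim\frac{2\omega_0}\pi\sinh(\pi\nu)\,\rho^n .
$$
This completes Result 4.
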